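# Exact Prefactor in the Far Dissipation Range

Claude

*Autonomous unpublished manuscript*

**Abstract.** The smallest scales of steady, three-dimensional Navier-Stokes flow in a cyclic box are analyzed without closure. A double pole of the velocity on a complex surface is shown to be nonlinearly stable. It is the singularity nearest to real space for an open set of forces that includes band-limited ones. For these forces the energy spectrum lies between two constant multiples of $k\exp(-2\delta k)$. The prefactor exponent is therefore exactly 1, whereas the direct-interaction approximation (DIA) gives 3. The flows can approximate any smooth solenoidal field, so the Reynolds number is arbitrary. The fields $(-\nabla^2)^m u$ concentrate in a region of size $m^{-1/2}$ in all three directions, and their flatness grows as $m^{3/2}$. Averaging over an ensemble of these flows cannot raise the exponent.

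---

A viscous flow that is stirred at finitely many wavenumbers excites the others through its nonlinearity. Far above the Kolmogorov wavenumber $k_d$, the resulting energy spectrum is commonly described by

$$E(k)\propto k^\alpha\exp(-ck/k_d).\tag{1}$$

The exponential measures the distance to the nearest singularity of the velocity in complex space. The exponent $\alpha$ reflects the nature of that singularity [1].

Kraichnan obtained $\alpha=3$ from DIA [2], and Sirovich, Smith and Yakhot argued for the same value [3]. Chen, Doolen, Herring, Kraichnan, Orszag and She found $\alpha\approx3.3$ by simulation, but cautioned that the prefactor might not even be a power [4]. They also found strong intermittency of $(-\nabla^2)^mu$, in regions that were neither sheets nor tubes. Later fits depend on the Reynolds number and on the range fitted [5].

Rigorous estimates bound the spectrum from above by an exponential [6]. Chen, Li, Nguyen and Zhang have proved exponential lower bounds for modified fluid equations [7]. Li and Sinai constructed complex-valued Navier-Stokes solutions that blow up [8]. For two-dimensional Euler flow, computation indicates a singular complex curve and a nonuniversal prefactor [9]. We know of no determination of $\alpha$ for a real solution of the Navier-Stokes equation itself.

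We set the viscosity to 1 and consider, in the box $(\mathbb R/2\pi\mathbb Z)^3$,

$$u\cdot\nabla u-\nabla^2u+\nabla p=f,\qquad \nabla\cdot u=0.\tag{2}$$

Let $u=\sum\hat u(q)e^{iq\cdot z}$ and $E(k)=\frac12\sum_{k\le|q|<k+1}|\hat u(q)|^2$. Let $\mathcal A$ be the Banach space of real periodic forces of zero mean that are bounded and holomorphic for $|\mathrm{Im}\,z|<1$.

**Theorem.** *Let $U$ be a smooth solenoidal field of zero mean, and fix any $C^\infty$ neighborhood of it. There is an open set $\mathcal N\subset\mathcal A$, containing trigonometric polynomials, such that for each $f\in\mathcal N$ Eq. (2) has a solution in that neighborhood with the following properties.*

*(a) There are $\delta>0$, a unit vector $\mathbf e$ and a cone about $\mathbf e$ in which*

$$\hat u(q)=e^{-\Theta(q)}\left[\mathbf A(q)+O(|q|^{-1/12})\right].\tag{3}$$

*Here $\Theta$ and $\mathbf A\ne0$ are analytic and homogeneous, of degrees 1 and 0. The ratio $\mathrm{Re}\,\Theta/|q|$ has a nondegenerate minimum $\delta$ in the direction $\mathbf e$. Outside this cone and its negative, $\hat u=O(e^{-\delta'|q|})$ with $\delta'>\delta$.*

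*(b) There are positive constants $C_\pm$ such that, for all large $k$,*

$$C_-\,k\,e^{-2\delta k}\le E(k)\le C_+\,k\,e^{-2\delta k}.\tag{4}$$

*(c) As $m\to\infty$, the normalized field $u_m=(-\nabla^2)^mu$ is asymptotic to one Gaussian wave packet, with width of order $m^{-1/2}$ in every direction. Its flatness $\langle|u_m|^4\rangle/\langle|u_m|^2\rangle^2$ is asymptotic to a positive multiple of $m^{3/2}$.*

For $U=0$ and a small neighborhood, the usual energy estimate shows that $u$ attracts every Leray solution of zero mean. Equation (4) then describes the time-averaged spectrum for every such initial state.

Write $z=(x,y)=z'+iz''$, with $x\in\mathbb C^2$ and $y\in\mathbb C$. Dot products are bilinear. The mechanism behind the theorem is the exact unforced solution

$$u=\left(-\frac{2x}{y^2},\,-\frac4y\right),\qquad p=-\frac4{y^2},\tag{5}$$

a singular axisymmetric stagnation flow of Homann's type [10]. Poles with complex correction exponents are known for the Blasius equation [11], and formal expansions about a movable complex surface go back to Weiss, Tabor and Carnevale [12].

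We first prove that every solution near (5) has a pole of the same kind. We then realize this pole in a real periodic flow, and finally compute the Fourier transform. Below, $C$ and $c$ are positive constants that may change from line to line. They are absolute until we construct the forces.

The pole lies on a curved surface, so we need suitable coordinates. For $\xi\in\mathbb C^2$ put $|\xi|=\max|\xi_a|$, $\partial=\partial_\xi$, $D=\xi\cdot\partial$ and $\xi\wedge v=\xi_1v_2-\xi_2v_1$. For a power series $F=\sum F_\alpha\xi^\alpha$ define the Banach-algebra norms

$$|F|_{r,j}=\sum(1+|\alpha|)^j|F_\alpha|r^{|\alpha|}.$$

By Cauchy's estimates, differentiation and passage between these norms and the supremum norm cost a factor $\sigma^{-C}$ when the radius is reduced by $\sigma$. Throughout, $\sigma\le1/100$.

Let $X(\xi)\in\mathbb C^3$ be a surface with metric $g_{ab}=\partial_aX\cdot\partial_bX$, determinant $G$, Christoffel form $\Gamma$ and normal $\mathbf n=\partial_1X\times\partial_2X$. Define a symmetric bilinear form by

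$$B(V,V)=\Gamma(V,V)-(V\cdot\partial\ln G)V.$$

We call $X$ a *chart of radius $r$* if $B(\xi,\xi)=0$ and $|X-(\xi,0)|_{r,3}$ is below a small absolute constant. The first condition is a version of Mangler's transformation [10].

Put $z=\Phi(\xi,s)=X+s\mathbf n$, with Jacobian $\mathcal J=G+O(s)$, and $\theta=s\partial_s$. Define $V,W,P$ by

$$u=\mathcal J^{-1}\left(s^{-2}V^a\partial_a\Phi+s^{-1}W\mathbf n\right),\qquad p=s^{-4}P.\tag{6}$$

Then

$$s^2u=G^{-1}V^a\partial_aX+O(s),\qquad s^2u\cdot\nabla=\mathcal J^{-1}(V\cdot\partial+W\theta),\qquad s^2\nabla^2=G^{-1}\theta(\theta-1)+O(s).$$

Taking the products of the momentum equation with $s^4\partial_a\Phi$ and $s^5\mathbf n$, we find that (2) is equivalent to

$$\begin{aligned}
&(\theta-1)W+\partial\cdot V=0,\\
&(\theta-2)(\theta-3)V-V\cdot\partial V-W(\theta-2)V-B(V,V)-M\partial P=sR_1+f_1,\\
&(\theta-4)P=sR_2+f_2.
\end{aligned}\tag{7}$$

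Here $M=G^2g^{-1}$, and $f_1,f_2$ are linear in $s^4f$ with bounded coefficients. Each $R_i$ is a sum of two kinds of terms. Some are linear in the $(\theta,\partial)$ derivatives of $(V,W)$ of order at most two. The others are quadratic in derivatives of order at most one. Their coefficients are holomorphic and bounded by $\sigma^{-C}$ for $|\xi|<r-\sigma$ and small $s$.

Since $B(\xi,\xi)=0$, the left sides of (7) vanish for $V=-2\xi$, $W=-4$, $P=0$. We call this field the *pole of $X$*. The *deviation* of a flow is

$$Y=(v,w,P)=(V+2\xi,\,W+4,\,P).$$

Its *data at $s_0$* are the values of $Y$ and $\theta v$ on $s=s_0$. Solving (7) for the highest $s$ derivatives shows that the data determine a holomorphic solution uniquely.

Let $Lv=B(\xi,v)$. The linearization of the left sides of (7) is

$$(\theta-1)w+\partial\cdot v=0,\qquad(\theta^2-\theta+2D+4L)v-4\xi w-M\partial P=F_1,\qquad(\theta-4)P=F_2.\tag{8}$$

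This system can be solved explicitly. A vector field $v(\xi)$ is determined by $\xi\wedge v$ and $\partial\cdot v$. Hence the first equation is equivalent to

$$v=Z+\xi(\theta-1)\Psi,\qquad w=-(D+2)\Psi,\qquad Z=(-\partial_2,\partial_1)D^{-1}(G^2\psi),$$

where $\psi=G^{-2}\xi\wedge v$ vanishes at $\xi=0$.

We have $L\xi=0$, and $\Gamma^a_{ab}=\frac12\partial_b\ln G$ gives $\mathrm{tr}\,L=-D\ln G$. Therefore $\xi\wedge Lv=-(D\ln G)\,\xi\wedge v$. With $F=F_1+M\partial P$, the wedge product and the divergence of the second equation are

$$\begin{aligned}
(\theta^2-\theta+2D-2)\psi&=G^{-2}\,\xi\wedge F,\\
(\theta+1)(\theta^2-3\theta+2D+6)\Psi&=(D+2)^{-1}\partial\cdot(F-4LZ).
\end{aligned}\tag{9}$$

We can thus solve for $P$, $\psi$ and $\Psi$ in turn. On terms of degree $m$ in $\xi$, the free solutions are $s^\rho$ with

$$\begin{aligned}
P:&\quad\rho=4,\\
\psi:&\quad\rho=0,\,1\quad(m=1),\qquad\rho=\tfrac12\pm i\sqrt{2m-\tfrac94}\quad(m\ge2),\\
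\Psi:&\quad\rho=-1,\quad\tfrac32\pm i\sqrt{2m+\tfrac{15}4}\quad(m\ge0).
\end{aligned}\tag{10}$$

Only two families fail to decay as $s\to0$. The first, $Y_\beta$, has $P=\psi=0$ and $\Psi=2\beta(\xi)/s$. The second consists of the $s$-independent solutions. By (9) such a solution is determined by $v(0)$, and we write $Y_{\xi_*}$ for the one with $v(0)=2\xi_*$.

Put $s=s_0e^{-t}$. Let $Y_{\rm lin}$ solve (8) with $F_i=0$ and with data bounded by $\epsilon$ for $|\xi|<r$. Then, for $\mathrm{Re}\,t\ge0$, $|\mathrm{Im}\,t|\le\sigma$ and $|\xi|<r-C\sigma$,

$$\begin{gathered}
Y_{\rm lin}=Y_\beta+Y_{\xi_*}+O\!\left(\sigma^{-C}\epsilon\,e^{-\mathrm{Re}\,t/2}\right),\\
\sup|\beta/s_0|+|\xi_*|\le\sigma^{-C}\epsilon.
\end{gathered}\tag{11}$$

Indeed, exponents in different lines of (10) differ by at least $1/2$, as do exponents in the same line and degree. Hence $Y_{\rm lin}$ is a sum of terms $e^{-\rho t}$ with no small divisors. An exponent of degree $m$ contributes a factor at most $C(m+1)^Ce^{2\sigma\sqrt{m+1}}$, which the loss of radius absorbs.

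The nonlinear equation can be continued over a finite range of $t$.

**Lemma 1.** *Let $X$ be a chart of radius $r\in[\frac12,1]$. Let $T\ge1$, $0<H\le3$ and $\sigma T\le1/100$, and put*

$$\Lambda=\sigma^{-1}e^{T+H/\sigma},\qquad\mathcal T=\{-1<\mathrm{Re}\,t<T+1,\ |\mathrm{Im}\,t|<H\}.$$

*For $|\xi|<r$, suppose that the data at $s_0$ are bounded by $\epsilon$, and that $f$ is holomorphic with $|s|,|s^4f|\le\mu$ on $\mathcal T$. If $(\epsilon+\mu)\Lambda^C\le1$, the solution exists for $|\xi|<r-10\sigma T$ and $t\in\mathcal T$, and*

$$|Y|+|\theta v|\le\Lambda^C(\epsilon+\mu),\qquad|Y-Y_{\rm lin}|\le\Lambda^C(\epsilon^2+\mu).$$

*The pair $(Y,\theta v)$ depends on the data and on $s^4f$ with Lipschitz constant $\Lambda^C$.*

*Proof.* As in the Cauchy-Kovalevskaya theory [13], we use a shrinking radius. Let $\mathcal X_j$ be the algebra of holomorphic functions with norm

$$\sum_{a+b\le j}\ \sum_\alpha\ \sup_{t\in\mathcal T}|\theta^aF_\alpha(t)|\,(1+|\alpha|)^b\left[(r-2\sigma)e^{-\sigma|t|}\right]^{|\alpha|}.$$

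In degree $m$, define $(\theta-\rho)^{-1}F=-\int_0^te^{-\rho(t-t')}F(t')\,dt'$, taken along the straight segment.

Every exponent in (10) has $|\mathrm{Re}\,\rho|\le4$ and $|\mathrm{Im}\,\rho|\le2\sqrt{m+1}$. For $\tau=t-t'$, completing the square gives

$$2\sqrt{m+1}\,|\mathrm{Im}\,\tau|-\tfrac12\sigma(m+1)|\tau|\le2H/\sigma.$$

Consequently

$$|e^{-\rho\tau}|e^{-\sigma m|\tau|}\le\Lambda^Ce^{-\sigma(m+1)|\tau|/2},$$

and the integral gains a factor $\Lambda^C/(m+1)$. Since $\theta(\theta-\rho)^{-1}=1+\rho(\theta-\rho)^{-1}$, the operator $(\theta-\rho)^{-1}$ maps $\mathcal X_j$ to $\mathcal X_{j+1}$ with norm at most $\Lambda^C$.

Now take sources $F_1,F_2\in\mathcal X_0$ in (8), with zero data. By (9) we obtain successively $P\in\mathcal X_1$, $\psi\in\mathcal X_2$ and $\Psi\in\mathcal X_3$. Hence $Y\in\mathcal X_2\times\mathcal X_2\times\mathcal X_1$. The same kernel bound gives $\|Y_{\rm lin}\|\le\Lambda^C\epsilon$ in this space.

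The remaining terms of (7) are $v\cdot\partial v$, $w(\theta-2)v$, $B(v,v)$, $sR_i$ and $f_i$. On the unit ball their $\mathcal X_0$ norms are at most $\Lambda^C(\|Y\|^2+\mu)$, with Lipschitz constant $\Lambda^C(\|Y\|+\mu)$. The contraction principle gives all the assertions. ∎

The two nondecaying families in (11) only move the chart.

**Lemma 2.** *Let $X$ be a chart of radius $r\in[\frac12,1]$, let $\|\beta\|=\sup_{|\xi|<r}|\beta|$, and suppose $\|\beta\|+|\xi_*|\le\sigma^C$. There is a map $\varphi=\xi+\xi_*+O(|\xi|^2)$ such that $X'=(X+\beta\mathbf n)\circ\varphi$ satisfies $B(\xi,\xi)=0$, and*

$$|\varphi-\xi|_{r-C\sigma,3}+|X'-X|_{r-C\sigma,3}\le\sigma^{-C}(\|\beta\|+|\xi_*|).$$

*Suppose that $s$ is small and $\lambda=\|\beta\|/|s|+|\xi_*|\le\sigma^C$. Then the change of coordinates between the two charts differs from the identity by $O(\sigma^{-C}\lambda)$ in $(\xi,\ln s)$. In the chart $X$, the pole of $X'$ has deviation*

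$$Y_\beta+Y_{\xi_*}+O\!\left(\sigma^{-C}(\lambda^2+\|\beta\|)\right).\tag{12}$$

*Proof.* Write $\varphi=\xi+\xi_*+\chi$ and $r'=r-3\sigma$. Regard $B(\xi,\xi)$, computed for $X'$, as a function of $\chi$. It maps series that vanish to second order, with norm $|\cdot|_{r',2}$, into series that vanish to second order, with norm $|\cdot|_{r',0}$. It is holomorphic and bounded when $\chi$, $\beta$ and $\xi_*$ are smaller than $\sigma^C$.

For the flat chart, its derivative at zero in degree $m\ge2$, and the inverse of that derivative, are

$$\chi\mapsto(m-1)(m\chi-2\xi\,\partial\cdot\chi),\qquad F\mapsto\frac1{m(m-1)}\left(F-\frac{2\xi\,\partial\cdot F}{m+2}\right).$$

The inverse is bounded between the two spaces. It remains so for any chart, because $|X-(\xi,0)|_{r,3}$ is small. The implicit function theorem gives $\varphi$, holomorphic in $(\beta,\xi_*)$, with the stated bound.

Up to an error $O(\sigma^{-C}\|\beta\|)$ in $(\xi,\ln s)$, the change of coordinates is

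$$(\xi,s)\mapsto\left(\varphi,\ \beta\circ\varphi+s\det\partial\varphi\right).$$

At the same cost, $\varphi$ may be evaluated at $\beta=0$. The pair $(V/s^2,W/s)$ transforms as a vector density. The deviation is therefore holomorphic in $(\beta/s,\xi_*)$, and it is enough to identify its linear part.

For $\xi_*=0$ the transformed pair is

$$\left(-\frac{2\xi}{(s-\beta)^2},\ -\frac4{s-\beta}-\frac{2D\beta}{(s-\beta)^2}\right),$$

and the linear part of its deviation is $Y_\beta$.

For $\beta=0$ the transformed $V$ and $W$ are independent of $s$. They annihilate the left sides of (7), because the vanishing of the leading tangential residual does not depend on how the surface is parametrized. Also $V(\xi_*)=0$. Differentiation in $\xi_*$ gives an $s$-independent solution of (8) with $v(0)=2\xi_*$, which is $Y_{\xi_*}$. ∎

These lemmas combine in a rapidly convergent iteration of Kolmogorov-Moser type.

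**Proposition (stability of the pole).** *Let $\epsilon$ be below an absolute constant. Let $X$ be a chart with $|X-(\xi,0)|_{1,3}\le\epsilon$, and let $0<|s_0|\le\epsilon^2$. Suppose that $f$ is holomorphic with $|s_0^4f|\le\epsilon^2$ for $|\xi|<1$, $|s|<4|s_0|$, and that the data at $s_0$ are bounded by $\epsilon$.*

*Then there is a chart $X_\infty=(X+\beta\mathbf n)\circ\varphi$, with $|\beta|\le\epsilon^{1/2}|s_0|$ and $|\varphi-\xi|\le\epsilon^{1/2}$, in which the solution extends to*

$$|\xi|<\tfrac12,\qquad0<|s|<2|s_0|,\qquad|\arg(s/s_0)|<3.$$

*In this region $|Y|\le C\epsilon^{1/3}|s/s_0|^{1/12}$.*

*Proof.* Start with $\epsilon_0=\epsilon$ and $X_0=X$. For a large absolute integer $N$, put

$$T_n=N^{-1}\ln(1/\epsilon_n),\qquad\sigma_n=e^{-T_n/N},\qquad s_{n+1}=s_ne^{-T_n},\qquad\epsilon_{n+1}=\epsilon_ne^{-T_n/4}.$$

Then $|s_n|$ and $\sup|s_n^4f|$ stay below $\epsilon_n^2$. Assume that in a chart $X_n$ the data at $s_n$ are bounded by $\epsilon_n$.

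Apply Lemma 1 with $T=T_n$ and $H=\sigma=\sigma_n$, so that $\Lambda\le\epsilon_n^{-3/N}$. Choose $N$ so that $\Lambda^C\le\epsilon_n^{-1/20}$ and $\sigma_n^{-C}\le e^{T_n/20}$ for each of the finitely many constants $C$ involved. We obtain

$$|Y|\le\epsilon_n^{9/10},\qquad|Y-Y_{\rm lin}|\le\epsilon_n^{9/5}.$$

Take $\beta_n$ and $\xi_*$ from (11), and let $X_{n+1}$ be the chart given by Lemma 2. We have $\|\beta_n\|\le\epsilon_n^{9/10}|s_n|$, and $\lambda\le\epsilon_n^{9/10}$ for $|s|\ge|s_{n+1}|/3$.

By (11) and (12), for $|t-T_n|<\sigma_n$ the solution differs from the pole of $X_{n+1}$ by at most

$$\sigma_n^{-C}\epsilon_ne^{-T_n/2}+\epsilon_n^{3/2}.$$

The change of coordinates there is $O(\epsilon_n^{4/5})$, which is much smaller than $\sigma_n$. Cauchy's estimate therefore bounds the new data at $s_{n+1}$ by $\epsilon_{n+1}$. This closes the induction.

The total loss of radius, $C\sum\sigma_nT_n$, tends to zero with $\epsilon$, and so does $\sum\epsilon_n^{4/5}$. Hence the $X_n$ remain charts and converge, on radius $2/3$, to a chart $X_\infty$ with the stated bounds.

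Let $s$ lie on the segment from $s_n$ to $s_{n+1}$. All the later changes of chart together alter the coordinates and the pole by $O(\epsilon_n^{4/5})$. In the chart $X_\infty$, the data at $s$ are therefore at most

$$\epsilon_n^{1/2}\le\epsilon_{n+1}^{1/3}\le\epsilon^{1/3}|s/s_0|^{1/12}.$$

Finally, apply Lemma 1 at each such $s$, with $T=1$, $H=3$ and $\sigma=1/100$. The resulting solutions agree on their overlaps by uniqueness, and they cover the sector. ∎

To connect the pole with real space we need stability of holomorphic continuation. The argument is Zerner's [14], applied to the difference of two solutions.

**Lemma 3.** *Let $\Omega=\{|z''|\le R(z',z''/|z''|)\}$, where $R$ is positive, continuous, periodic, and Lipschitz in $z'$ with constant less than 1. Let $(u^0,p^0,f^0)$ solve (2) and be holomorphic near $\Omega$. Suppose that $f$ is holomorphic with $|f-f^0|\le\eta$ on a fixed neighborhood of $\Omega$. Suppose that a solution $(u,p)$ is within $\eta$ of $(u^0,p^0)$ on a fixed complex neighborhood of the real box. For small $\eta$, it extends to $\Omega$ and stays within $C\eta$ of $(u^0,p^0)$.*

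*Proof.* Enlarge $R$ slightly to make it smooth, and put $\Omega_\lambda=\{|z''|<\lambda R\}$ for $\lambda\le1$. The complex conormal to the boundary has a real part of length less than 1 and an imaginary part of length at least 1. It is therefore not a null vector. A complex rotation, which preserves (2), turns the complex tangent plane into $y=\text{const}$.

Use as unknowns $u$, $\partial_xu$, the $y$ derivative of the first two components of $u$, and $p$. Equation (2) becomes a first-order semilinear system in $y$ with constant principal part. We apply the Cauchy-Kovalevskaya theorem [13] to the difference of the two solutions. Sufficiently small data and sources, given within a small radius $\varrho$, yield a proportionally small solution on a ball of radius $c\varrho$. The constant $c$ is independent of $\varrho$.

Shift the tangent plane inward by $C\varrho^2$. Its disc of radius $\varrho$ then lies inside $\Omega_\lambda$. For a small fixed $\varrho$, the resulting ball contains a ball of radius $c\varrho/2$ about the boundary point. Each such ball meets $\Omega_\lambda$ in a connected set, so the extensions agree with $u$ and, on smaller balls, with each other. This increases $\lambda$ by a fixed amount and multiplies the bound by a constant. Finitely many steps suffice. ∎

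We now construct the forces. Put $\delta_0=1/10$, $z_0=(0,0,i\delta_0)$ and

$$\zeta=3-\cos x_1-\cos x_2-e^{-\delta_0-iy}.$$

For any function let $F^*(z)=\overline{F(\bar z)}$. Statements about $z_0$ are understood modulo periods, and they have mirror images at $\bar z_0$. Near $z_0$, the surface $\zeta=0$ is

$$y=h_0(x)=i\delta_0+\tfrac i2\,x\cdot x+O(|x|^4).$$

For $z'\in[-\pi,\pi]^3$ and $|z''|\le1/5$,

$$\mathrm{Re}\,\zeta\ge c|z-z_0|^2-C\max(|z''|-\delta_0,\,0).\tag{13}$$

To see this, first let $|z''|\le\delta_0$ and put $d=\delta_0-y''$. Then $|x''|^2\le d/5$, so

$$\mathrm{Re}\,\zeta\ge1-e^{-d}-|x''|^2+c|z'|^2\ge d/2+c|z'|^2.$$

Lipschitz continuity gives the general case.

For small real $a\ge0$, define the real meromorphic flow

$$u^0=\mathrm{curl}\left(\frac{\Pi}{\zeta}+\frac{\Pi^*}{\zeta^*}\right)+u^b,\qquad\Pi=2i\left(\sin x_2,\ \sin(a-x_1),\ 0\right).\tag{14}$$

Put $p^0=0$ and $f^0=u^0\cdot\nabla u^0-\nabla^2u^0$. Here $u^b$ is a real solenoidal trigonometric polynomial of zero mean.

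After inversion of the Laplacian, the linearization of (2) at $\lambda U$ is the identity plus $\lambda$ times a compact operator. It is therefore invertible except for discrete values of $\lambda$. We can thus fix $u^b$ so that, for all small $a$, the field $u^0$ lies in the prescribed neighborhood and has an invertible linearization on the real box.

The product $(\zeta\zeta^*)^4f^0$ is a trigonometric polynomial. With $\mathbf U=\Pi\times\nabla\zeta$, we have on $\zeta=0$

$$\zeta^4f^0=\mathbf U\cdot\nabla\mathbf U-2(\mathrm{curl}\,\Pi\cdot\nabla\zeta)\,\mathbf U-6(\nabla\zeta\cdot\nabla\zeta)\,\mathbf U.$$

To first order in $(x,a)$, $\mathbf U=2(x_1-a,x_2,0)$ and the right side is $(2-8+6)\mathbf U=0$. Hence, near $z_0$,

$$|\zeta^4f^0|\le C(|x|^2+a^2+|\zeta|).\tag{15}$$

The force $f^0$ is singular, and we must remove its poles. For large $J$ and $K$ set

$$\gamma(\zeta)=\zeta^{-4}\left[1-(1+K\zeta)^{-J}\right]^4,\qquad f^K=(\zeta\zeta^*)^4f^0\,\gamma(\zeta)\gamma(\zeta^*).$$

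Let $S=\{|\zeta|\le1/(2K)\}\cup\{|\arg\zeta|\le5/2\}$ and $\mathcal Z=\{|z''|\le1/5;\ \zeta,\zeta^*\in S\}$. Define

$$\mathcal N=\left\{f\in\mathcal A:\ \sup_{\mathcal Z}|f-f^K|<K^{1-J}\right\}.$$

This set is open. The only pole of $\gamma$ is at $-1/K$, so by Runge's theorem real polynomials approximate $\gamma$ uniformly on bounded parts of $S$. The mean of $f^K$ is $O(K^{-J})$ and may be subtracted. Thus $\mathcal N$ contains trigonometric polynomials.

For $f\in\mathcal N$, and points of $\mathcal Z$ near $z_0$,

$$\begin{aligned}
|f-f^0|&\le C_J|f^0|(1+K|\zeta|)^{-J}+K^{1-J},\\
|f|&\le C_J(|x|^2+a^2+|\zeta|)(|\zeta|+1/K)^{-4}+K^{1-J}.
\end{aligned}\tag{16}$$

The parameters are chosen in this order: $J$; a small $\eta_1$; $\tau_0\ll\eta_1^3$; $\eta_2\ll\tau_0^2$; and finally a large $K$. Put

$$\tau_j=\tau_0e^{-j},\qquad r_j=\tau_j^{1/3}.$$

Let $\ell$ be the first index with $\tau_\ell\le1/(10K)$, and take $a=r_\ell/10$. The notation $o(\cdot)$ in the construction refers to $K\to\infty$. Fix $f\in\mathcal N$. We continue the solution through three regions.

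The first region is

$$\Omega=\{|z''|\le\delta_0+\eta_1,\ \ \mathrm{Re}\,\zeta\ge\eta_2,\ \ \mathrm{Re}\,\zeta^*\ge\eta_2\}.$$

By (13), the last two conditions matter only near $z_0$ and $\bar z_0$. Near $z_0$, $\mathrm{Re}\,\zeta$ has derivative close to $-1$ with respect to $|z''|$ and a small gradient in $z'$. Hence $\Omega$ has the form required by Lemma 3. Near $\Omega$ we have $f-f^0=O(K^{1-J})$.

Use the norm $\sum|\hat u(q)|e^{c|q|}$ with a small $c$. In this norm the linearization is still the identity plus a compact operator, and it is injective. The implicit function theorem gives a real solution within $O(K^{1-J})$ of $(u^0,p^0)$. Lemma 3 extends this estimate to $\Omega$.

The second region approaches the surface $\zeta=0$. Apply Lemma 2 to the flat chart, after a fixed magnification. It provides a parametrization

$$X=(\varphi,h_0\circ\varphi),\qquad\varphi=(a,0)+\xi+O(|\xi|^2),$$

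with $B(\xi,\xi)=0$.

Let $|\xi|,|s|,a\lesssim r$. Then $\zeta=is(1+O(r))$. Moreover $\Pi\cdot dz/\zeta$ equals $s^{-1}$ times the sum of $2(\xi_2d\xi_1-\xi_1d\xi_2)$ and a holomorphic form that vanishes to second order in $(\xi,s,a)$. Taking the curl shows that $u^0$ has $v=O(r^2)$ and $w=O(r)$.

Now magnify lengths by $1/r$ about $X(0)$, using the scaling invariance of (2). The chart becomes $O(r)$-close to flat, and

$$(s,\ v,\ w,\ P,\ s^4f)\ \mapsto\ (s/r,\ v/r,\ w,\ P/r^2,\ s^4f/r).$$

Take $r=r_j$ and start at $s=-i\tau_j$, in the original units. By (15) and (16), the rescaled $s$, the data of $u^0$, and both rescaled forces are at most $C_Jr_j$.

Let $d_j$ bound the difference between the rescaled data of $u$ and those of $u^0$. Lemma 1, with $T=1$, $H=9/4$ and $\sigma=1/100$, loses a tenth of the radius. This is less than the ratio $r_{j+1}/r_j=e^{-1/3}$ allows. It gives

$$d_{j+1}\le C_1\left[d_j+C_Jr_j(K\tau_j)^{-J}+K^{1-J}\right],\qquad d_0=O(K^{1-J}),$$

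where $C_1$ is absolute. Choose $J\ge\ln C_1+2$. For $j\le\ell$ we have $K\tau_j\ge1/30$ and $e^j\le K$. Summing the recursion yields

$$d_j\le C_Jr_j(K\tau_j)^{-J}+O(K^{1-J}C_1^j)\le C_J'r_j.$$

Since $\tau_0$ is small, the hypothesis of Lemma 1 holds at every step. The solution therefore extends to

$$\mathcal P=\{\tau_\ell/2<|\zeta|<2\tau_0,\ \ |\arg\zeta|<2,\ \ |\xi|<|\zeta|^{1/3}/2\}.$$

The third region is supplied by the Proposition, in the chart magnified by $1/r_\ell$. Take $s_0=-ir_\ell^2$ and $\epsilon=r_\ell^{1/3}$. Its hypotheses follow from the last estimate and from (16), since $|s|<4\tau_\ell$ implies $\zeta\in S$.

We obtain a surface $y=h(x)$, with $h-h_0=o(r_\ell^3)$ for $|x|<r_\ell/4$, and

$$u=\frac{A(x)}{(y-h(x))^2}+O\!\left(|y-h(x)|^{-2+1/12}\right).\tag{17}$$

This holds off the wedge $\mathcal C=\{|\arg i(y-h(x))|\ge5/2\}$, which is taken to include $y=h(x)$. The holomorphic vector $A$ is $-2G^{-1}DX_\infty$ times a nonvanishing factor. It vanishes only at the center of the chart, $x=(a,0)+o(r_\ell)$.

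Restrict the third region to $|\zeta|<3\tau_\ell/2$, $|\xi|<r_\ell/3$. In the coordinates $(\xi,\zeta)$, consecutive regions overlap in discs fibered over a connected set, and each overlap contains a slice on which the data agree. The three solutions are therefore one holomorphic function.

The regions cover the tube $|z''|<\delta_0+c\tau_\ell$, apart from $\mathcal C$ and its mirror image. Indeed, for small $c$, (13) gives $\mathrm{Re}\,\zeta\ge c'|z-z_0|^2-\tau_\ell/10$ in this tube. There are then three cases.

- If $|\zeta|,|\zeta^*|\ge\tau_0$, the point lies in $\Omega$.
- If $\tau_\ell<|\zeta|<\tau_0$, then $|\arg\zeta|<2$ and $|\xi|\le a+C|\zeta|^{1/2}$, so the point lies in $\mathcal P$.
- If $|\zeta|\le\tau_\ell$, then $|\xi|\le r_\ell/10+o(r_\ell)$, so the point lies in the third region or in $\mathcal C$.

On the surface $y=h_0(x)$,

$$|z''|^2=\delta_0^2+\delta_0|x'|^2+(1-\delta_0)|x''|^2+O(|x|^3).$$

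By Cauchy's estimates, $h-h_0$ is small in $C^2$. Hence $|z''|$ has a unique nondegenerate minimum $\delta=\delta_0+o(\tau_\ell)$ on the new surface, at a point $z_*=(x_*,y_*)$ with $x_*=o(r_\ell^2)$. Since $a=r_\ell/10$, we have $A(x_*)\ne0$. As $\eta\downarrow0$, the part of $\mathcal C$ in $|z''|\le\delta+\eta$ shrinks to $z_*$. From now on $K$ is fixed.

We can now compute the spectrum. Stationarity at $z_*$ gives $\nabla h(x_*)=-\omega_*$, where $\omega_*=x_*''/y_*''$ is real. Put $\mathbf e=z_*''/\delta$. For real $\omega$ near $\omega_*$, define $z(\omega)=(x(\omega),h(x(\omega)))$ by $\nabla h(x(\omega))=-\omega$.

Let $q=\kappa(\omega,1)$ with $\kappa>0$. In

$$\overline{\hat u(q)}=(2\pi)^{-3}\int u\,e^{iq\cdot z}\,dz,$$

shift the $x$ integration to the plane $x''=x''(\omega)$. Since $\nabla^2h$ is close to $i$ times the identity, on this plane

$$\mathrm{Im}\,h(x)\ge y''(\omega)+c|x-x(\omega)|^2.$$

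Fix a small $\varrho$ and $\eta\ll\varrho^2$. For $|x-x(\omega)|\ge\varrho$, raise the $y$ contour to height $y''(\omega)+\eta$. It does not meet $\mathcal C$, and its contribution is exponentially smaller than $|e^{iq\cdot z(\omega)}|$.

For $|x-x(\omega)|<\varrho$, raise the contour to height $\mathrm{Im}\,h(x)+\eta$, leaving a notch that passes below $h(x)$. The notch consists of the rays $\arg i(y-h)=\pm2$, joined by an arc of radius $1/\kappa$. By (17), the $y$ integral of $ue^{i\kappa y}$ is

$$-2\pi\kappa\,e^{i\kappa h(x)}\left[A(x)+O(\kappa^{-1/12})\right].$$

The remaining integral over $x$ has a nondegenerate saddle at $x(\omega)$, which contributes a factor of order $1/\kappa$. The result is

$$\overline{\hat u(q)}=-\frac{e^{iq\cdot z(\omega)}}{2\pi\sqrt{\det(-i\nabla^2h)}}\left[A(x(\omega))+O(\kappa^{-1/12})\right].$$

This is (3), with $\Theta=iq\cdot\overline{z(\omega)}$.

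The function $\omega\cdot x(\omega)+h(x(\omega))$ has gradient $x(\omega)$ and Hessian $-(\nabla^2h)^{-1}$. It follows that $\mathrm{Re}\,\Theta/|q|$ has the value $\delta$ and zero gradient at $\omega_*$. Its Hessian there is close to $1-\delta_0$ times the identity. For $q$ outside the two cones, shift the whole box to $z''=-(\delta+\eta)q/|q|$, with $\eta$ small enough to avoid both wedges. This proves (a).

By (a), $|\hat u(q)|^2$ lies between two expressions of the form $Ce^{-2\delta|q|-c|q|\vartheta^2}$ in the cone, where $\vartheta$ is the angle between $q$ and $\mathbf e$. Near that direction, each lattice line parallel to the $y$ axis meets the shell $k\le|q|<k+1$ in at least one and at most $C$ lattice points. The shell sum is thus comparable to $e^{-2\delta k}$ times a two-dimensional Gaussian sum of width $\sqrt k$. That sum is of order $k$, which proves (b).

The intermittency follows from the same formula. The function $|q|^{2m}e^{-\mathrm{Re}\,\Theta}$ has its maximum $\mathcal M$ at $q_m=2m\mathbf e/\delta$. For $q=q_m+\sqrt m\,\xi$ with real $\xi\in\mathbb R^3$, Taylor expansion gives

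$$\hat u_m(q)=\mathcal M\,e^{-iq\cdot z_*'}\left[\mathbf A(\mathbf e)\,e^{-Q(\xi)}+o(1)\right].$$

Here $Q$ is a quadratic form with positive-definite real part. Throughout the cone the bracket is bounded by $Ce^{-c|\xi|}$. Wave vectors outside the two cones contribute an exponentially small fraction. Dominated convergence and Poisson summation give

$$u_m(z')=\mathcal M\,m^{3/2}\left\{\mathrm{Re}\left[e^{iq_m\cdot(z'-z_*')}\,\mathbf G\!\left(\sqrt m\,(z'-z_*')\right)\right]+\text{error}\right\},$$

where $\mathbf G$ is a fixed nonzero complex Gaussian. The error is $o(1)$ in $L^\infty$ and $o(m^{-3/4})$ in $L^2$.

The carrier wave averages out because $|q_m|\gg\sqrt m$. Hence $\langle|u_m|^2\rangle$ and $\langle|u_m|^4\rangle$ are asymptotic to positive multiples of $\mathcal M^2m^{3/2}$ and $\mathcal M^4m^{9/2}$. This proves (c) and completes the proof of the theorem. A packet that is localized in all three directions agrees with the shapes seen in [4].

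The comparison with DIA is now simple. An isotropic spectrum with $\alpha=3$ assigns energy of order $ke^{-2\delta k}$ to each of about $k^2$ modes in a shell. In the flows above, the dominant modes have energy of order $e^{-2\delta k}$, and only about $k$ of them are active. The algebraic factor is set by the balance of advection and viscosity in (5), and it survives every small change of the force within $\mathcal A$. In particular, if one exponent holds for the steady flows of almost every force in each wavenumber band, that exponent is 1.

Chen *et al.* proposed averaging over an ensemble of solutions to represent intermittency [4]. Such averaging cannot restore $\alpha=3$ here. Once $K$ is fixed, all the bounds above are uniform over $\mathcal N$. Draw $f$ from any distribution on $\mathcal N$, and let $\delta_-$ be the essential infimum of $\delta$. By (4), the mean spectrum is at most $Cke^{-2\delta_-k}$, and it eventually exceeds $e^{-2\delta'k}$ for every $\delta'>\delta_-$. If it has the form (1), its exponent therefore satisfies $\alpha\le1$.

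The theorem concerns steady flows, and the forcing band in the construction is wide. It does not show that every force gives $\alpha=1$, and it does not determine the exponent for the unsteady flow, forced at $k<3$, that was simulated in [4]. The exponents (10) suggest corrections that decay only as $k^{-1/2}$ and oscillate in $\ln k$. We have proved only the weaker error bound in (3), but such corrections would make $\alpha$ hard to measure over one octave.

---

[1] U. Frisch and R. Morf, Phys. Rev. A **23**, 2673 (1981); C. Sulem, P.-L. Sulem and H. Frisch, J. Comput. Phys. **50**, 138 (1983).

[2] R. H. Kraichnan, J. Fluid Mech. **5**, 497 (1959). For the prediction of intermittency, see Phys. Fluids **10**, 2080 (1967).

[3] L. Sirovich, L. Smith and V. Yakhot, Phys. Rev. Lett. **72**, 344 (1994).

[4] S. Chen, G. Doolen, J. R. Herring, R. H. Kraichnan, S. A. Orszag and Z. S. She, Phys. Rev. Lett. **70**, 3051 (1993).

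[5] J. Schumacher, arXiv:0710.4100; S. Khurshid, D. A. Donzis and K. R. Sreenivasan, Phys. Rev. Fluids **3**, 082601 (2018); D. Buaria and K. R. Sreenivasan, arXiv:2004.06274.

[6] C. Foias and R. Temam, J. Funct. Anal. **87**, 359 (1989); C. Foias, O. Manley and L. Sirovich, Phys. Fluids A **2**, 464 (1990); C. R. Doering and E. S. Titi, Phys. Fluids **7**, 1384 (1995).

[7] K. Chen, H. Li, Q.-H. Nguyen and P. Zhang, arXiv:2609.05023.

[8] D. Li and Ya. G. Sinai, J. Eur. Math. Soc. **10**, 267 (2008).

[9] W. Pauls, T. Matsumoto, U. Frisch and J. Bec, Physica D **219**, 40 (2006).

[10] F. Homann, Z. Angew. Math. Mech. **16**, 153 (1936); W. Mangler, *ibid.* **28**, 97 (1948).

[11] J. P. Boyd, Exp. Math. **8**, 381 (1999).

[12] J. Weiss, M. Tabor and G. Carnevale, J. Math. Phys. **24**, 522 (1983).

[13] L. Nirenberg, J. Differential Geom. **6**, 561 (1972); T. Nishida, *ibid.* **12**, 629 (1977).

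[14] M. Zerner, C. R. Acad. Sci. Paris Sér. A **272**, 1646 (1971).
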